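\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}\newcommand{\A}{\mathcal A}\newcommand{\eps}{\varepsilon}

\title{Zeros and universality of Epstein zeta functions inside the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Epstein zeta function of every positive definite binary quadratic form that is not proportional to an integral form is strongly universal in $1/2<\sigma<1$. In particular, it has $\asymp T$ zeros up to height $T$ in every substrip. No Diophantine or transcendence hypothesis is needed. We also show that the Linnik--Ibragimov universality conjecture fails for a Dirichlet series with coefficients $\pm1$ which satisfies the Lindel\"of bound.
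\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ep}, Epstein attached to a positive definite real binary quadratic form $Q$ the function
$$E(Q,s)=\sum_{v\in\Z^2\setminus\{0\}}Q(v)^{-s},\qquad \sigma>1,$$
which continues to $\C$ with a simple pole at $s=1$ and has a functional equation relating $s$ to $1-s$. These functions and the Hurwitz zeta functions are the two families in which Davenport and Heilbronn \cite{DH} found zeros with $\sigma>1$. For the Hurwitz functions and their twists, the Lerch functions, the study of such zeros was continued by Cassels \cite{Ca} and completed by Righetti \cite{Ri}.

Inside the critical strip one expects much more of a zeta function $F$ without Euler product, namely that it is \emph{strongly universal}. This means that
$$\liminf_{T\to\infty}\frac1T\operatorname{meas}\Big\{\tau\in[0,T]:\max_{s\in K}|F(s+i\tau)-f(s)|<\delta\Big\}>0$$
for every $\delta>0$, every compact set $K\subset\{1/2<\sigma<1\}$ with connected complement, and every $f$ continuous on $K$ and holomorphic in its interior. The function $f$ is allowed to vanish.

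For $E(Q,s)$ there are two cases. If $Q$ is proportional to an integral form, then $E(Q,s)$ is a combination of Hecke $L$-functions, and its behavior is governed by their joint universality. In this way Voronin (see \cite[Chapter VII]{KV}) obtained $\gg T$ zeros in every substrip when the discriminant is fundamental and the class number exceeds one. His result was refined by Lee \cite{Lee}, Gonek and Lee \cite{GL} and Lamzouri \cite{La}.

Otherwise we call $Q$ \emph{irrational}, and no $L$-functions are available. Andersson and S\"odergren \cite{AS} proved universality in $3/4<\sigma<1$ for almost all forms, and noted that work of Blomer \cite{Bl} extends this to the whole strip. They left open the problem for individual forms. The main obstacle is that the numbers $Q(v)$ may satisfy many multiplicative relations, and for a form such as $m^2+\sqrt2\,n^2$ these are not known. The same obstacle arises for the Hurwitz function with algebraic irrational parameter (see Mine \cite{Mi}). We treat all irrational forms.

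\begin{theorem}\label{th:zeros}
Let $Q$ be irrational and let $1/2<\sigma_1<\sigma_2<1$. Then, for large $T$, the number of zeros of $E(Q,s)$ with $\sigma_1<\sigma<\sigma_2$ and $0<t<T$ is $\asymp T$.
\end{theorem}

The upper bound follows as usual from Littlewood's lemma and the mean square estimate \eqref{eq:ms} below. The lower bound follows from Rouch\'e's theorem and the case $f(s)=s-s_0$ of our main result.

\begin{theorem}\label{th:main}
For every irrational positive definite binary quadratic form $Q$, the function $E(Q,s)$ is strongly universal.
\end{theorem}

The same conclusion holds for the Eisenstein series of the modular group.

\begin{corollary}
Let $z$ be a point of the upper half-plane which is not quadratic over $\Q$. Then $\frac12\sum_{(m,n)=1}(\operatorname{Im}z)^s|m+nz|^{-2s}$ is strongly universal.
\end{corollary}

\begin{proof}
This series is the Epstein zeta function of $|m+nz|^2/\operatorname{Im}z$ divided by $2\zeta(2s)$. The argument of Section \ref{sec:proof} applies with the factor $2\zeta(2s)$ and its inverse omitted.
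\end{proof}

Theorem \ref{th:main} is proved in Section \ref{sec:proof}, within Bagchi's probabilistic framework \cite{Ba}. As in Cassels \cite{Ca}, we use prime ideals to move individual terms of the series. We move only a sparse set of terms, by means of a Riesz product. This disturbs the other terms, but we show in Section \ref{sec:rel} that the disturbance is smaller by a power than the effect produced. It can therefore be cancelled by a still sparser set of terms, and the process stops after finitely many steps. All the corrections are made at once by Brouwer's theorem, a device taken from Saias and Weingartner \cite{SW} and Righetti \cite{Ri}. Corrections made range by range also appear in work on Helson zeta functions \cite{Se,BR}.

\medskip
Our last result shows that a statement like Theorem \ref{th:main} cannot follow from growth conditions alone. Linnik and Ibragimov conjectured that every Dirichlet series which continues to the left of its half-plane of absolute convergence is universal in some region; see \cite[Conjecture 2]{Ma}. As observed there, some hypothesis is needed to exclude degenerate series such as $(2^s-1)^{-1}$. The natural hypotheses on the size of the coefficients and of the function are not enough.

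\begin{theorem}\label{th:rigid}
There is a series $F(s)=\sum a(n)n^{-s}$ with $a(n)=\pm1$, convergent for $\sigma>1/2$, with the following properties.
\begin{enumerate}
\item[(i)] $F(s)\ll_\eps(|t|+2)^\eps$ for $\sigma\ge1/2+\eps$, and $T^{-1}\int_0^T|F(\sigma+it)|^2dt\to\zeta(2\sigma)$ for $\sigma>1/2$.
\item[(ii)] Let $K$ be a closed disk in $\sigma>1/2$, and let $f\not\equiv0$ be a uniform limit on $K$ of translates $F(s+i\tau_k)$. Then $f$ continues holomorphically to the half-plane $\sigma>\min_K\sigma$. For $\sigma>1$ it equals $\sum a(n)\varphi(n)n^{-s}$, where $\varphi$ is completely multiplicative and $|\varphi|=1$.
\end{enumerate}
In particular, on no disk do the translates of $F$ approximate a nonzero polynomial.
\end{theorem}

\begin{remarks}
(a) Perelli and Righetti \cite{PR} proved that the rigidity in (ii) always holds in the half-plane of uniform convergence. Theorem \ref{th:rigid} shows that it can persist throughout $1/2<\sigma<1$.\\
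(b) The irrationality of $Q$ enters only through Lemma \ref{lem:few} and the paragraph preceding it. For $m^2+n^2$ both that lemma and Theorem \ref{th:main} are false.\\
(c) We prove nothing about forms in three or more variables, nor about Lerch functions with rational shift, whose frequencies satisfy too many multiplicative relations for our method.
\end{remarks}

\subsection*{Notation}
We write $s=\sigma+it$, and $B_r(s)$ is the closed disk of center $s$ and radius $r$. The set of primitive vectors of $\Z^2$, taken up to sign, is $\V$. The letter $\eps$ denotes an arbitrarily small positive number, and implied constants may depend on $\eps$ and on the form. We put $x_j=e^j$, and for $j\ge3$
$$D_j=\lceil j/\sqrt{\log j}\,\rceil,\qquad t_{j,r}=e^{j+r/D_j}\quad(0\le r\le D_j).$$
Thus, for fixed $C,A>1$, we have $C^{D_j}=x_j^{o(1)}$ and $D_j!\ge x_j^A$ as $j\to\infty$.

\section{Multiplicative relations among the values of a quadratic form}\label{sec:rel}

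From now on the form of Theorem \ref{th:main} is written as $cQ$, with $c>0$ and $Q(m,n)=|m+nz|^2$. After a unimodular change of variables we may suppose that $Q\ge1$ on $\V$. Irrationality means that $z$ is not quadratic over $\Q$. We have
$$E(cQ,s)=2c^{-s}\zeta(2s)Z(s),\qquad Z(s)=\sum_{w\in\V}Q(w)^{-s}.$$

Consider the group of $g\in\mathrm{GL}_2(\Q)$ such that $Q\circ g$ is proportional to $Q$. Such a $g$ permutes the two complex lines on which $Q$ vanishes. If it fixes both, then it is scalar, because $z$ is not quadratic. So, modulo scalars, the group has order one or two. If the order is one, put $v^*=v$ and $N=1$. If it is two, take a non-scalar integral $g$ in the group, put $N=|\det g|$, and let $v^*\in\V$ be proportional to $gv$. In both cases $v^{**}=v$ and
$$Q(v^*)=\rho(v)Q(v),$$
where $\rho(v)$ is a rational number composed of primes dividing $N$, which depends only on $v$ modulo $N$. We fix a primitive $v_0$ with $\rho:=\rho(v_0)\ge1$.

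\begin{lemma}\label{lem:few}
The form $Q$ takes each value at most twice on $\V$. Moreover, uniformly for $\gamma>0$ and $x,y\ge1$, the equation $Q(w)=\gamma Q(v)$ has $\ll y^{3/4}(xy)^\eps$ solutions $v,w\in\V$ with $Q(v)\le y$, $Q(w)\le x$ and $w\notin\{v,v^*\}$.
\end{lemma}

\begin{proof}
We first record a consequence of the large sieve. Let $G$ be a rational binary form of degree $2$ or $4$ and height at most $H$, which is not the square of a rational form. Then
\begin{equation}\label{eq:sieve}
\#\{v\in\V:\ Q(v)\le y,\ G(v)\text{ is a square in }\Q\}\ll y^{3/4}(yH)^\eps.
\end{equation}
This is clear if $G$ is a constant times a square. Otherwise we clear denominators and fix the second coordinate $n\ne0$ of $v$. For all but $O(\log 2yH)$ primes $p$, the polynomial $G(\cdot,n)$ is not a constant times a square modulo $p$. By Weil's bound it is then a non-residue in at least $p/3$ classes, if $p$ is large. The large sieve with the primes $p\le y^{1/4}$ leaves $O(y^{1/4}(yH)^\eps)$ values for the first coordinate, and \eqref{eq:sieve} follows.

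Write $Q=\sum\beta_iQ_i$, with rational forms $Q_i$ and $\Q$-linearly independent real numbers $\beta_i$. The $\Q$-span of the $Q_i$ has dimension at least two and contains forms arbitrarily close to $Q$. So it contains two non-proportional positive definite forms $A_1,A_2$. There are $\Q$-linear maps $\ell_i:\R\to\Q$ with $A_i(w)=\ell_i(Q(w))$ for all $w\in\Z^2$.

Let $J$ be the Jacobian of $A_1$ and $A_2$. Diagonalizing $A_1$ and $A_2$ simultaneously over $\R$, we see that $A_1,A_2,J$ form a basis of the binary quadratic forms, and that $J^2=\Delta(A_1,A_2)$ for a unique, hence rational, quadratic form $\Delta$. Thus $Q(w)$ determines $A_1(w)$, $A_2(w)$ and $\pm J(w)$. This proves the first assertion.

Now suppose that there are more than $Cy^{3/4}(xy)^\eps$ solutions, with $C$ large. They satisfy $A_i(w)=B_i(v)$, where $B_i(v)=\ell_i(\gamma Q(v))$ is a rational quadratic form. Since $B_i$ is determined by three solutions with distinct $v$, its height is $\ll(xy)^{O(1)}$. The form $\Delta(B_1,B_2)$ takes the square value $J(w)^2$ at each solution, so by \eqref{eq:sieve} it equals $B_3^2$ for a rational form $B_3$. For a suitable sign of $B_3$ we have $J(w)=B_3(v)$ for at least half of the solutions.

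For these solutions, the squares of the two coordinates of $w$ are given by two rational quadratic forms in $v$, of height $\ll(xy)^{O(1)}$. By \eqref{eq:sieve} again, both are squares of linear forms. Hence $w=\pm gv$, with a single rational matrix $g$, for at least a quarter of the solutions. Then $Q\circ g-\gamma Q$ vanishes at three points of $\V$, hence identically. It follows that $w\in\{v,v^*\}$ for these solutions, a contradiction.
\end{proof}

Let $\Gamma_0\subset\R_{>0}$ be the group generated by the numbers $Q(v)$, $v\in\Z^2\setminus\{0\}$, and let $\Gamma$ be generated by $\Gamma_0$ and $c$. We construct homomorphisms $\Gamma\to\Z$.

There is a ring homomorphism $\Q[z,\bar z]\to\overline\Q$ taking $z,\bar z$ to distinct numbers $\alpha,\alpha'\notin\Q$. This is clear if $z$ is algebraic, or if $z$ and $\bar z$ are algebraically independent. Otherwise the relations between $z$ and $\bar z$ are generated by an irreducible $P\in\Q[X,Y]$, which involves both variables and is not a multiple of $X-Y$. We then take any $\alpha$ of degree greater than $\deg P$, and any root $\alpha'$ of $P(\alpha,Y)$.

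The homomorphism maps $Q(m,n)$ to $(m+n\alpha)(m+n\alpha')\ne0$. So it induces a homomorphism $\Gamma_0\to L^*$, where $L=\Q(\alpha,\alpha')$. Let $\mathcal P$ be the set of sufficiently large primes which split completely in $L$. For $p\in\mathcal P$ fix a prime $\mathfrak p\mid p$ of $L$, and let $e_p:\Gamma_0\to\Z$ be given by the $\mathfrak p$-adic valuation. As $p$ is large, $e_p$ vanishes on $\rho$ and on the cyclic group $\langle c\rangle\cap\Gamma_0$. We extend it to $\Gamma$ by $e_p(c)=0$.

For $w\in\V$ write $e_p(w)=e_p(Q(w))$. We may suppose that $\alpha$ and $\alpha'$ are integral and incongruent modulo $\mathfrak p$. Then $e_p(w)\ge0$, and $e_p(w)\ge k$ if and only if $w$ lies in one of two lattices of index $p^k$. We denote by $\Lambda_p$ the lattice $m+n\alpha\equiv0\pmod{\mathfrak p}$. Taking norms, we see that
\begin{equation}\label{eq:norm}
\prod_{p\in\mathcal P}p^{e_p(w)}\ll Q(w)^{[L:\Q]}.
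\end{equation}

Next we attach to many primes $p$ a vector whose value has a prescribed size.

\begin{lemma}\label{lem:cand}
Let $0<\eta<1/100$. There is $\eta_1>0$ such that the following holds for all large $j$. There are disjoint sets $\mathcal C_{j,r,k}$ $(0\le r\le D_j,\ 1\le k\le4)$, each consisting of at least $x_j^{1-4\eta}$ primes of $\mathcal P$ in $(x_{j-1}^{1-3\eta},x_j^{1-3\eta}]$, and for each $p\in\mathcal C_{j,r,k}$ there is $v_p\in\V$ such that
\begin{enumerate}
\item[(a)] $\rho(v_p)=\rho$ and $0\le\log(Q(v_p)/t_{j,r})\le x_j^{-\eta}$;
\item[(b)] $e_p(v_p)=1$, and $e_q(v_p)=0$ for all $q\in\mathcal P$ with $q\le x_j^{\eta_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=x_j$ and $P=x^{1-3\eta}$. By Chebotarev's theorem the interval contains $\gg P/\log P$ primes of $\mathcal P$. A nonzero vector of length at most $x$ lies in $\Lambda_p$ for $O(\log x)$ primes $p$. So only $O(Px^{-2\eta/5}\log x)$ of the lattices $\Lambda_p$ contain a nonzero vector shorter than $P^{1/2}x^{-\eta/5}$. We discard these primes and divide the rest evenly among the $4(D_j+1)$ sets.

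For each remaining $p$, the lattice $\Lambda_p$ has a basis $b_1,b_2$ of lengths $\ll x^{1/2-13\eta/10}$. Take a real point $y_1b_1+y_2b_2$ at which $\log(Q/t_{j,r})=x^{-\eta}/2$. We look for $v_p=k_1b_1+k_2b_2$ with $|k_i-y_i|\le x^{\eta/4}$, and with $k_1,k_2$ in the classes modulo $N$ for which $v_p\equiv v_0$. Any such primitive vector satisfies (a).

We apply the fundamental lemma of the sieve twice, with $\eta_1$ small. First we choose $k_1$ free of primes $q\le x^{\eta_1}$, $q\nmid N$. Then, for $q\in\mathcal P$ with $q\le x^{\eta_1}$, the two lattices of index $q$ exclude at most two classes of $k_2$ modulo $q$. So $\gg x^{\eta/4}/\log^2x$ values of $k_2$ remain.

A common prime factor of $k_1$ and $k_2$ cannot divide $N$, since $v_0$ is primitive. It therefore exceeds $x^{\eta_1}$, so all but $O(x^{\eta/4-\eta_1})$ of the remaining $k_2$ are coprime to $k_1$. The resulting vectors are primitive in $\Lambda_p$ and shorter than $p$, hence primitive in $\Z^2$. Finally, a lattice of index $p^2>x$ contains $O(1)$ primitive vectors of length $O(\sqrt x)$. So all but $O(1)$ of our vectors have $e_p=1$.
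\end{proof}

We call the sets $\mathcal C_{j,r,k}$ \emph{classes} of \emph{level} $j$, and we denote the union of all classes by $\mathcal C$. Put $\nu_p=Q(v_p)$, so that $p\le\nu_p\le p^2$, and put $\nu(\A)=\prod_{p\in\A}\nu_p$ for finite $\A\subset\mathcal C$. Since $\sum\nu_p^{-1-\eps}$ converges,
\begin{equation}\label{eq:subsets}
\#\{\A:\nu(\A)\le y\}\ll y^{1+\eps}.
\end{equation}
We say that $(w,\A)$ is \emph{$x$-admissible} if $w\in\V$, $Q(w)\le x$, and for every $p\in\A$ we have $e_p(w)>0$ and $w\notin\{v_p,v_p^*\}$. By \eqref{eq:norm}, each $w$ occurs in $\ll x^\eps$ such pairs, and in each of them $\nu(\A)\ll x^{C_0}$, where $C_0=2[L:\Q]$.

\begin{lemma}\label{lem:energy}
For $1/2\le\theta\le1$ and $\gamma>0$, let $S(\gamma)$ be the sum of $\nu(\A)^{\theta-1}$ over the $x$-admissible pairs with $Q(w)=\gamma\nu(\A)$. Then, uniformly in $\theta$,
$$\sum_\gamma S(\gamma)^2\ll x^{2\theta-\min(\theta-1/2,\,1-\theta)/40+\eps}.$$
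\end{lemma}

\begin{proof}
At the cost of a factor $x^\eps$ we may restrict to $y\le\nu(\A)<2y$. Let $n(\gamma)$ be the number of such pairs with $Q(w)=\gamma\nu(\A)$. There are $\ll x^{1+\eps}$ admissible pairs in all, so it is enough to bound
$$x\,y^{2\theta-2}\max_\gamma n(\gamma).$$
By \eqref{eq:subsets} and Lemma \ref{lem:few} we have $n(\gamma)\ll x^\eps\min(x,y)$. This suffices if $y\le x^{79/80}$ or $y\ge x^{81/80}$. In the remaining range it suffices to prove that $n(\gamma)\ll x^{79/80+\eps}$.

First we count the pairs in which $\A$ contains a prime $p$ with $y_1\le\nu_p<2y_1$, where $y_1\ge x^{1/10}$. There are $\ll x^\eps y/y_1$ choices for $\A\setminus\{p\}$. For each of them, Lemma \ref{lem:few} leaves $\ll x^\eps y_1^{3/4}$ choices for $(v_p,w)$, and by \eqref{eq:norm} there are then $O(\log x)$ choices for $p$. Summing over dyadic $y_1$ we get $\ll yx^{-1/40+\eps}\le x^{79/80+\eps}$ pairs.

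For the other pairs we can write $\nu(\A)=a_1a_2$, where $a_1,a_2$ are subproducts and $x^{1/10}\le a_2\le x^{1/5}$. We restrict to $y_2\le a_2<2y_2$. By \eqref{eq:subsets}, the real numbers $a_1$ and $a_2$ then lie in sets of sizes $\ll x^\eps y/y_2$ and $\ll x^\eps y_2$. Let $I$ be the number of pairs $(a_1,a_2)$ from these sets for which $\gamma a_1a_2$ is at most $x$ and is a value of $Q$ on $\V$. We have $\ll x^\eps I$ admissible pairs to count.

We apply Cauchy's inequality in $a_1$, as in K\'atai's criterion \cite{Ka}. It leads to triples $(a_1,a_2,a_2')$ such that both $(a_1,a_2)$ and $(a_1,a_2')$ are counted by $I$. The triples with $a_2/a_2'$ in the finite set $\{1\}\cup\rho(\V)$ number $O(I)$. For any other $a_2,a_2'$, distinct $a_1$ give distinct solutions of $Q(w)=(a_2/a_2')Q(v)$ with $w\notin\{v,v^*\}$. Hence Lemma \ref{lem:few} gives
$$I^2\ll x^\eps\frac{y}{y_2}\big(I+y_2^2x^{3/4}\big).$$
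Therefore $I\ll x^\eps\big(y/y_2+(yy_2x^{3/4})^{1/2}\big)\ll x^{157/160+\eps}$, which is enough.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

By Mergelyan's theorem we may suppose that $f$ is a polynomial and that $K$ is a closed rectangle whose real parts fill $[\sigma_1,\sigma_2]\subset(1/2,1)$. Implied constants may now depend on $K$ and $f$.

\subsection*{The random model}
For $\varphi$ in the compact dual group $\widehat\Gamma$ we put
$$Z^\varphi(s)=\sum_{j\ge0}\ \sum_{\substack{w\in\V\\x_j\le Q(w)<x_{j+1}}}\frac{\varphi(Q(w))}{Q(w)^s},\qquad
E^\varphi(s)=\frac{2\varphi(c)}{c^{s}}\,Z^\varphi(s)\sum_{d\ge1}\frac{\varphi(d^2)}{d^{2s}}.$$
Each value of $Q$ is taken at most twice. So, by orthogonality, the sum over $j$ converges in $C(K)$ both in mean and almost surely for the Haar measure. Let $\Sigma\subset C(K)$ be the support of the law of $E^\varphi$.

\begin{lemma}\label{lem:limit}
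If $\tau$ is uniformly distributed in $[0,T]$, then the law of $E(cQ,s+i\tau)$ in $C(K)$ converges weakly to that of $E^\varphi(s)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We first show that, for fixed $1/2<\sigma<1$,
\begin{equation}\label{eq:ms}
\int_T^{2T}|E(Q,\sigma+it)|^2dt\ll T;
\end{equation}
compare \cite{KKL} for the critical line. We claim that there are $\ll x^{1+\eps}$ pairs of integer vectors with $Q(v),Q(w)\le x$ and $|Q(v)-Q(w)|\le1$. The pairs with $v=\pm w$ number $O(x)$. For the others write $v-w=da$ and $v+w=d'b$, with $a,b$ primitive. By symmetry we may suppose that $|a|\asymp U$ and $|b|\asymp V$, with $U\le V$.

The difference $Q(v)-Q(w)$ is the scalar product of $da$ and $d'b$ defined by $Q$. So, given $d,d',a$, the direction of $b$ lies in an arc of length $O(1/(dd'UV))$. The directions of the vectors $b$ are $\gg V^{-2}$ apart, which leaves $O(1+V/(dd'U))$ choices. Summing over $a$, $d\ll\sqrt x/U$, $d'\ll\sqrt x/V$ and dyadic $U,V$ proves the claim.

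By Cauchy's inequality, the number of pairs with $|Q(v)-Q(w)|\le H$ is $\ll(H+1)x^{1+\eps}$. A Fej\'er kernel majorant therefore gives
\begin{equation}\label{eq:mvt}
\int_T^{2T}\Big|\sum_{x\le Q(v)<y}Q(v)^{-it}\Big|^2dt\ll Tx^{1+\eps}(1+x/T),\qquad y\le2x.
\end{equation}
The function $(\operatorname{Im}z/\pi)^s\Gamma(s)E(Q,s)$ is invariant under $s\mapsto1-s$. The usual approximate functional equation (see \cite[\S5.2]{IK}; no Euler product is needed) reads, for $T\le t\le2T$,
$$E(Q,s)=\sum_v\frac{V_s(Q(v))}{Q(v)^s}+\chi(s)\sum_v\frac{V_{1-s}(Q(v))}{Q(v)^{1-s}}+O(1).$$
Here $\chi(s)\ll T^{1-2\sigma}$, and both weights satisfy $|V(y)|+|yV'(y)|\ll(1+y/T)^{-2}$. We split dyadically, remove the weights by partial summation, and apply \eqref{eq:mvt} and Minkowski's inequality. The two terms have $L^2$-norms $\ll T^{1/2}$ and $\ll T^{1-\sigma+\eps}$, which proves \eqref{eq:ms}.

The rest is Bagchi's argument. We have
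$$Z_B(s):=\sum_{w\in\V}Q(w)^{-s}e^{-Q(w)/B}=\frac1{2\pi i}\int_{(2)}Z(s+\xi)\Gamma(\xi)B^\xi d\xi.$$
Moving the contour to $\operatorname{Re}(s+\xi)=\sigma'\in(1/2,\sigma_1)$ and using \eqref{eq:ms}, we get
$$\limsup_{T\to\infty}\frac1T\int_0^T\max_{s\in K}|Z(s+i\tau)-Z_B(s+i\tau)|\,d\tau\ll B^{\sigma'-\sigma_1}.$$
The characters $\gamma\mapsto\gamma^{-i\tau}$ are equidistributed in $\widehat\Gamma$. This gives the assertion with the absolutely convergent series $Z_B$ and its twist $Z_B^\varphi$ in place of $Z$ and $Z^\varphi$. Since $Z_B^\varphi\to Z^\varphi$ in mean as $B\to\infty$, the lemma follows.
\end{proof}

It therefore suffices to prove that $f\in\Sigma$.

\subsection*{Two approximation lemmas}

\begin{lemma}\label{lem:interp}
Let $j$ be large, and let $G$ be entire with $|e^{js}G(s)|\le Ae^{3|s|}$ on $\C$. There are numbers $a_r$, which are fixed linear combinations of $G(0),\dots,G^{(D_j)}(0)$, such that $|a_r|\le A\cdot100^{D_j}$ and
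$$\Big|G(s)-\sum_{r=0}^{D_j}a_rt_{j,r}^{-s}\Big|\le Ax_j^{-2}\qquad(s\in K).$$
\end{lemma}

\begin{proof}
Put $D=D_j$ and $e^{js}G(s)=\sum_lm_l(-s)^l/l!$. Cauchy's estimate gives $|m_l|\le A9^l$. Define $a_r$ by $\sum_ra_r(r/D)^l=m_l$ for $0\le l\le D$. For the Lagrange polynomial of the node $r/D$, the sum of the absolute values of the coefficients is at most $(2D)^D/(r!(D-r)!)\le(4e)^D$. This gives the bound for $a_r$. The Taylor series of $e^{js}(G(s)-\sum a_rt_{j,r}^{-s})$ begins at order $D+1$. So this function is $\ll AC^D/D!$ on $K$, with $C$ depending only on $K$.
\end{proof}

\begin{lemma}\label{lem:runge}
Let $g$ be entire, $\theta>\sigma_2$, $\delta>0$ and $j_0>0$. There is a finite sum $\sum b_\lambda e^{-\lambda s}$, over real $\lambda\ge j_0$, which is within $\delta$ of $g$ on $K$ and satisfies $\sum|b_\lambda|e^{-\theta\lambda}\le\delta$.
\end{lemma}

\begin{proof}
For small $h>0$, the map $Y=e^{-hs}$ takes $K$ conformally onto an annular sector $K'$. Choose $e^{-h\theta}<R<e^{-h\sigma_2}$ and an integer $n_0\ge j_0/h$. The sets $K'$ and $B_R(0)$ are disjoint, and their union has connected complement. By Runge's theorem there is a polynomial $P(Y)$ arbitrarily close to $Y^{-n_0}g(s)$ on $K'$ and to $0$ on $B_R(0)$. By Cauchy's estimate, $Y^{n_0}P(Y)$ is the required sum.
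\end{proof}

\subsection*{The choice of the primes}
Fix $\theta_-$ and $\theta_+$ with $1/2<\theta_-<\sigma_1$ and $\sigma_2<\theta_+<1$. Then fix $\eta>0$ such that
$$2000\eta\le\min(\theta_--1/2,\,1-\theta_+),\qquad\theta_+-9\eta>\sigma_2,$$
and apply Lemma \ref{lem:cand}. Let $j_0\le j_1$ be large integers, to be chosen later. \emph{None of the constants below depends on $j_0$ or $j_1$.}

We take a non-increasing sequence $(\theta_j)_{j\ge0}$, equal to $\theta_+$ for $j\le j_1$ and to $\theta_-$ for all $j$ from some $j_2$ on, such that
\begin{equation}\label{eq:slow}
\theta_{j'}\le\theta_j+\eta/C_0\qquad\text{whenever }j'\ge\tfrac12\log j.
\end{equation}
For this it is enough to let the sequence drop by at most $\eta/C_0$ at indices $i_1,i_2,\dots$ with $i_{k+1}>e^{2i_k}$.

Form a random set $\mathcal S_0$ by choosing each $p\in\mathcal C$ of level $j\in[j_0,j_2]$ independently with probability $\nu_p^{\theta_j-1}$. Let $(w,\A)$ be $x_{j+1}$-admissible. The primes of level less than $\frac12\log j$ contribute at most $e^{O(\sqrt j)}$ to $\nu(\A)$. Hence, by \eqref{eq:slow},
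$$\operatorname{Prob}(\A\subset\mathcal S_0)\ll x_j^{2\eta}\,\nu(\A)^{\theta_j-1}.$$
Let $\mathcal N_j$ be the number of couples of $x_{j+1}$-admissible pairs $(w,\A)$, $(w',\A')$ such that $\A$ and $\A'$ are disjoint subsets of $\mathcal S_0$ and $Q(w)/\nu(\A)=Q(w')/\nu(\A')$. By disjointness the two probabilities multiply. So Lemma \ref{lem:energy} shows that $\mathcal N_j$ has expectation $\ll x_j^{2\theta_j-45\eta}$. By Markov's inequality, with probability at least $3/4$ we have
\begin{equation}\label{eq:N}
\mathcal N_j\ll x_j^{2\theta_j-44\eta}\qquad\text{for all }j\ge0.
\end{equation}

Call $p\in\mathcal S_0$ \emph{isolated} if $e_q(v_p)=0$ for all other $q\in\mathcal S_0$. Let $p$ have level $j$. By Lemma \ref{lem:cand}(b) and \eqref{eq:norm}, there are only $O(1)$ primes $q\in\mathcal C$ with $e_q(v_p)>0$, and they all exceed $x_j^{\eta_1}$. So, given that $p$ is chosen, it fails to be isolated with probability $\ll x_j^{-\eta_1(1-\theta_+)}$.

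The expected number of chosen primes in a class of level $j$ is $\gg x_j^{\theta_j-4\eta}$. By the inequalities of Chebyshev and Markov, the class contains at least
$$H_j=\lceil x_j^{\theta_j-5\eta}\rceil$$
isolated primes, except with probability $\ll x_j^{-\eta_1(1-\theta_+)}$. If $j_0$ is large, these probabilities sum to less than $1/4$.

We fix a set $\mathcal S_0$ for which \eqref{eq:N} holds and no class is exceptional. We keep exactly $H_j$ isolated primes from each class of level $j\in[j_0,j_2]$, and call the resulting set $\mathcal S$. Then
\begin{equation}\label{eq:diag}
e_p(\nu_p)=1,\qquad e_q(\nu_p)=0\qquad(p,q\in\mathcal S,\ p\ne q).
\end{equation}

\subsection*{A family of characters}
By \eqref{eq:diag} the $\nu_p$, $p\in\mathcal S$, are multiplicatively independent. So the Riesz product
$$d\mathbf P=\prod_{p\in\mathcal S}\big(1+\operatorname{Re}\varphi(\nu_p)\big)\,d\varphi$$
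is a probability measure on $\widehat\Gamma$, under which the $\varphi(\nu_p)$ are independent with mean $1/2$. We write $\mathbf E$ for its expectation.

Let $\omega=(\omega_{j,r,k})$ be a point of the torus with one coordinate for each class of level $j\in[j_0,j_2]$. Write $\omega(p)$ for the coordinate of the class containing $p$, and define
$$\varphi_\omega(\gamma)=\varphi(\gamma)\prod_{p\in\mathcal S}\omega(p)^{e_p(\gamma)}.$$
Then $\varphi_\omega(\nu_p)=\omega(p)\varphi(\nu_p)$ for $p\in\mathcal S$, and $\varphi_\omega(\rho)=\varphi(\rho)$.

Let $\V_{\mathcal S}$ consist of the vectors $v_p$ and $v_p^*$ with $p\in\mathcal S$. On this set $Q\ge x_{j_0}$. By \eqref{eq:diag}, distinct primes give distinct vectors. If $*$ is not the identity, it has at most two fixed points, so $v_p^*\ne v_p$ when $j_0$ is large. Put $u(s)=1+\varphi(\rho)\rho^{-s}$ in that case, and $u(s)=1$ otherwise. Then
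\begin{equation}\label{eq:dec}
Z^{\varphi_\omega}(s)=\sum_{j\ge0}R_j(s)+u(s)\sum_{j=j_0}^{j_2}\big(M_j(s)+W_j(s)\big),
\end{equation}
where
\begin{align*}
R_j(s)&=\sum_{\substack{w\in\V\setminus\V_{\mathcal S}\\x_j\le Q(w)<x_{j+1}}}\varphi_\omega(Q(w))Q(w)^{-s},\qquad
M_j(s)=\frac{H_j}2\sum_{r,k}\omega_{j,r,k}\,t_{j,r}^{-s},\\
W_j(s)&=\sum_{r,k}\omega_{j,r,k}\sum_{p\in\mathcal S\cap\mathcal C_{j,r,k}}\big(\varphi(\nu_p)\nu_p^{-s}-\tfrac12t_{j,r}^{-s}\big).
\end{align*}
We estimate $R_j$ and $W_j$, uniformly in $\omega$, in the norm
$$\|G\|_j=\sup_{s\in\C}e^{-2|s|}|e^{js}G(s)|.$$

Expanding the Riesz product, we see that $\mathbf E\,\varphi(Q(w)/Q(w'))=0$ unless $Q(w)/Q(w')=\nu(\A)/\nu(\A')$ with disjoint $\A,\A'\subset\mathcal S$. In that case \eqref{eq:diag} gives $e_p(w)=e_p(w')+1>0$ for $p\in\A$, and similarly for $\A'$. So both pairs are admissible when $w,w'$ occur in $R_j$. Summing over the vectors $w$ of $R_j$, we get
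\begin{equation}\label{eq:var}
\mathbf E\Big|\sum_wb_w\varphi(Q(w))\Big|^2\le\mathcal N_j\qquad\text{whenever }|b_w|\le1.
\end{equation}

Each term of $R_j$ depends on $\omega$ through a monomial with non-negative exponents. Give each coordinate of $\omega$ a weight equal to its level. By \eqref{eq:norm}, these monomials have weight $O(j+1)$. There are $O(n)$ coordinates of weight $n$, and $\prod_n(1-e^{-\eps n})^{-O(n)}$ converges. So only $\ll x_j^\eps$ monomials occur.

Write $e^{js}R_j(s)=\sum_lm_l(-s)^l/l!$, so that $\|R_j\|_j\le\sum_l2^{-l}|m_l|$ and
$$m_l=\sum_w\varphi_\omega(Q(w))(\log Q(w)-j)^l.$$
We group the terms of $m_l$ by monomial and apply \eqref{eq:var} and \eqref{eq:N} to each group. This gives
$$\mathbf E\sup_\omega\|R_j\|_j\ll x_j^{\theta_j-21\eta}.$$
By Lemma \ref{lem:cand}(a) we have $\|\nu_p^{-s}-t_{j,r}^{-s}\|_j\le x_j^{-\eta}$. So the independence of the $\varphi(\nu_p)$ gives
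$$\mathbf E\sup_\omega\|W_j\|_j\ll D_j\big(H_j^{1/2}+H_jx_j^{-\eta}\big).$$
Hence, with probability at least $1/2$, we have for all $j$ and all $\omega$
\begin{equation}\label{eq:good}
\|R_j\|_j\ll x_j^{\theta_j-20\eta},\qquad\|W_j\|_j\ll H_jx_j^{-\eta/2}.
\end{equation}

For each fixed $\omega$, the law of $\varphi_\omega$ is absolutely continuous with respect to the Haar measure. So $E^{\varphi_\omega}\in\Sigma$ almost surely. We now fix $\varphi$ for which this holds on a countable dense set of $\omega$, and for which \eqref{eq:good} holds. Since $\theta_j=\theta_-<\sigma_1$ for $j\ge j_2$, the series \eqref{eq:dec} converges uniformly in $\omega$ and $s\in K$. Thus $E^{\varphi_\omega}$ is continuous in $\omega$. As $\Sigma$ is closed,
\begin{equation}\label{eq:supp}
E^{\varphi_\omega}\in\Sigma\qquad\text{for every }\omega.
\end{equation}

\subsection*{The fixed point}
Let $\delta>0$. We first say how $j_0$ and $j_1$ are chosen. For $\psi\in\widehat\Gamma$ put
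$$f^\psi(s)=\tfrac12\overline{\psi(c)}\,c^sf(s)\sum_{d\le d_0}\frac{\mu(d)\psi(d^2)}{d^{2s}}.$$
If $d_0$ is large in terms of $\delta$, then
\begin{equation}\label{eq:target}
Z^\psi=f^\psi+O(\delta)\ \text{ on }K\quad\Longrightarrow\quad E^\psi=f+O(\delta)\ \text{ on }K.
\end{equation}
Take $j_0$ large in terms of $\delta$ and the constants above and below. The function
$$\Phi^\psi(s)=f^\psi(s)-\sum_{\substack{w\in\V\\Q(w)<x_{j_0}}}\psi(Q(w))Q(w)^{-s}$$
is a finite sum of fixed entire functions, each multiplied by the value of $\psi$ at a fixed element of $\Gamma$. We apply Lemma \ref{lem:runge} to each of these functions, with $\theta=\theta_+-9\eta$ and a sufficiently small tolerance, and group the frequencies $\lambda$ by their integer parts. We obtain an integer $j_1$ and exponential sums $\Psi_j^\psi$, $j_0\le j\le j_1$, with coefficients continuous in $\psi$, such that for every $\psi$
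\begin{equation}\label{eq:psi}
\|\Psi_j^\psi\|_j\le x_j^{\theta_+-9\eta},\qquad\Big|\Phi^\psi-\sum_j\Psi_j^\psi\Big|\le\delta\ \text{ on }K.
\end{equation}
With these $j_0$ and $j_1$ we construct $(\theta_j)$, $\mathcal S$ and $\varphi$ as above. We write $\Psi_j$ for $\Psi_j^{\varphi_\omega}$, and put $\Psi_j=0$ for $j>j_1$.

For $\sigma>0$ we have $1/u(s)=\sum_{k\ge0}u_k\rho^{-ks}$ with $|u_k|\le1$. If $\rho=1$, only the term $k=0$ is present. For $j\ge j_0$ define
$$T_j(s)=\sum_{\substack{j'\ge j_0,\ k\ge0\\j'+\lfloor k\log\rho\rfloor=j}}u_k\rho^{-ks}\big(\Psi_{j'}(s)-R_{j'}(s)\big).$$
Then $u\sum_jT_j=\sum_{j\ge j_0}(\Psi_j-R_j)$ on $K$, the double series being absolutely convergent. So \eqref{eq:dec} and \eqref{eq:psi} give, on $K$,
\begin{equation}\label{eq:final}
Z^{\varphi_\omega}-f^{\varphi_\omega}=u\sum_{j=j_0}^{j_2}(M_j+W_j-T_j)-u\sum_{j>j_2}T_j+O(\delta).
\end{equation}

The sum defining $T_j$ has $O(j)$ terms. By \eqref{eq:good} and \eqref{eq:psi}, we have for $j'\le j$
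$$\|\Psi_{j'}-R_{j'}\|_{j'}\ll x_{j'}^{\theta_{j'}-9\eta}\ll x_j^{\theta_j-8\eta}.$$
The last step follows from \eqref{eq:slow} if $j'\ge\frac12\log j$, and is trivial otherwise. Hence
\begin{equation}\label{eq:T}
|e^{js}T_j(s)|\ll jx_j^{\theta_j-8\eta}e^{3|s|}\ll H_jx_j^{-\eta}e^{3|s|}.
\end{equation}
In particular, on $K$ we have $\sum_{j>j_2}|T_j|\ll\sum_{j>j_0}x_j^{\theta_--\sigma_1}\le\delta$.

For $j_0\le j\le j_2$ we apply Lemma \ref{lem:interp} to $T_j-W_j$. By \eqref{eq:good} and \eqref{eq:T} we may take $A\ll H_jx_j^{-\eta/2}$. Since $j_0$ is large, we obtain continuous functions $a_{j,r}(\omega)$ with
\begin{equation}\label{eq:a}
|a_{j,r}(\omega)|\le H_j,\qquad\Big|T_j(s)-W_j(s)-\sum_ra_{j,r}(\omega)t_{j,r}^{-s}\Big|\le x_j^{-1}\quad(s\in K).
\end{equation}

For $\xi=a+ib$ in the closed unit disk, the four numbers
$$a\pm i\sqrt{1-a^2},\qquad ib\pm\sqrt{1-b^2}$$
are unimodular, depend continuously on $\xi$, and have sum $2\xi$. Using them as the $\omega_{j,r,k}$, $1\le k\le4$, we get a continuous map $\xi=(\xi_{j,r})\mapsto\omega(\xi)$ from a closed polydisk to the torus, for which
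$$M_j(s)=H_j\sum_r\xi_{j,r}t_{j,r}^{-s}.$$
By \eqref{eq:a}, the map $\xi\mapsto\big(a_{j,r}(\omega(\xi))/H_j\big)$ sends the polydisk continuously into itself. By Brouwer's theorem it has a fixed point.

For the corresponding $\omega$ we have $|M_j+W_j-T_j|\le x_j^{-1}$ on $K$ for $j_0\le j\le j_2$. Since $|u|\le2$ on $K$, it follows from \eqref{eq:final} and \eqref{eq:target} that $E^{\varphi_\omega}=f+O(\delta)$ on $K$. By \eqref{eq:supp}, $f$ is within $O(\delta)$ of the closed set $\Sigma$. As $\delta$ is arbitrary, $f\in\Sigma$.\hfill\qed

\section{Proof of Theorem \ref{th:rigid}}

Let $b(n)$ be completely multiplicative, with $b(p)=\pm1$ and
\begin{equation}\label{eq:signs}
\sum_{p\le y}b(p)p^{-it}\ll y^{1/2}\log(y(|t|+2))\qquad(y\ge2,\ t\in\R).
\end{equation}
Independent random signs almost surely have this property. To see this, apply Hoeffding's inequality at the points $y\in\Z$, $t\in y^{-2}\Z$, and then the Borel--Cantelli lemma.

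Let $I_j$ be the set of primes in $[x_j,x_{j+1})$, and let $\Omega_j(n)$ be the number of prime factors of $n$ in $I_j$, counted with multiplicity. We define
$$a(n)=b(n)\prod_{j\ge0}(-1)^{\binom{\Omega_j(n)}2}.$$
We have $(-1)^{\binom k2}=\frac{1-i}2i^k+\frac{1+i}2(-i)^k$ and $(1\mp iY)^{-1}=(1+Y^2)^{-1/2}e^{\pm i\arctan Y}$. Hence, for $\sigma>1$,
\begin{equation}\label{eq:prod}
F(s)=\prod_p(1+p^{-2s})^{-1/2}\prod_{j\ge0}\big(\cos A_j(s)+\sin A_j(s)\big),
\end{equation}
where
$$A_j(s)=\sum_{p\in I_j}\arctan\frac{b(p)}{p^s}.$$
Put $P_j(s)=\sum_{p\in I_j}b(p)p^{-s}$. Then $A_j=P_j+O(x_j^{-1/2})$ for $\sigma\ge1/2$.

We estimate $P_j$ trivially if $x_j\le\log^2(|t|+2)$, and by \eqref{eq:signs} otherwise. This shows that $\sum|A_j|$ converges locally uniformly for $\sigma>1/2$, and that it is $\ll\log^{1-2\eps}(|t|+2)$ for $\sigma\ge1/2+\eps$. Since $|\cos A+\sin A-1|\le e^{|A|}-1$, formula \eqref{eq:prod} continues $F$ holomorphically to $\sigma>1/2$, with the bound stated in (i).

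Perron's formula now gives $\sum_{n\le x}a(n)\ll x^{1/2+\eps}$, so the series converges for $\sigma>1/2$. The same bound for $F$ shows that, for fixed $\sigma>1/2$ and $T\le t\le2T$, we have $F(s)=\sum a(n)n^{-s}e^{-n/\sqrt T}+o(1)$. The mean value theorem for Dirichlet polynomials then completes the proof of (i).

\medskip
Let $f$ and $\tau_k$ be as in (ii). Take a disk $B_r(s_0)\subset K$ on which $f$ has no zeros, and put $\sigma_0=\operatorname{Re}s_0$. For large $k$, the function $F(s+i\tau_k)$ has no zeros on this disk either. By \eqref{eq:prod}, each $A_j(s+i\tau_k)$ then omits all the values $-\pi/4+\pi n$, $n\in\Z$.

Taking $n=1+\lfloor|A_j(s_0+i\tau_k)|\rfloor$, we see that $(A_j(s+i\tau_k)+\pi/4)/(\pi n)$ omits $0$ and $1$, and has modulus at most $1$ at $s_0$. By Schottky's theorem it is bounded by an absolute constant on $B_{r/2}(s_0)$. Hence, uniformly in $j$ and large $k$,
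\begin{equation}\label{eq:schottky}
m_{j,k}:=\max_{s\in B_{r/2}(s_0)}|P_j(s+i\tau_k)|\ll1+|P_j(s_0+i\tau_k)|.
\end{equation}

On the other hand, $P_j$ decays rapidly from left to right. Let $K'$ be a compact subset of $\sigma\ge\sigma_0$ containing $s_0$, and put
$$g(s)=e^{js}P_j(s+i\tau_k),\qquad B=B_{r/8}(s_0-3r/8)\subset B_{r/2}(s_0).$$
On $B$ we have $|g|\le x_j^{\sigma_0-r/4}m_{j,k}$. The function $g$ is a sum of at most $x_{j+1}$ terms $e^{-\lambda s}$, with $0\le\lambda<1$ and unimodular coefficients. So, for large $j$, it is within $1$ of its Taylor polynomial of degree $D_j$ on $K'\cup B$, uniformly in $k$. For a polynomial of degree $D_j$, the maximum on $K'$ is at most $C^{D_j}=x_j^{o(1)}$ times the maximum on $B$, where $C$ depends only on $K'$ and $B$. Therefore, for large $j$ and uniformly in $k$,
\begin{equation}\label{eq:decay}
\max_{s\in K'}|P_j(s+i\tau_k)|\le x_j^{-r/8}(1+m_{j,k}).
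\end{equation}

Inserting \eqref{eq:decay} in \eqref{eq:schottky}, we find that $m_{j,k}\ll1$ for large $j$. Then \eqref{eq:decay} shows that $\sum_j|A_j(s+i\tau_k)|$ is bounded on $K'$ uniformly in $k$, the finitely many remaining $j$ being trivial. By \eqref{eq:prod}, the translates $F(s+i\tau_k)$ are locally bounded in $\sigma>\sigma_0$. By Vitali's theorem they converge there to a holomorphic continuation of $f$.

The zeros of $f$ inside $K$ are isolated, so $\sigma_0$ may be taken arbitrarily close to $\min_K\sigma$. Finally, along a subsequence, $p^{-i\tau_k}$ tends to a limit $\varphi(p)$ for every prime $p$. So $f(s)=\sum a(n)\varphi(n)n^{-s}$ for $\sigma>1$, which proves (ii). This series is not constant and tends to $1$ as $\sigma\to\infty$, so it is not a polynomial.\hfill\qed

\end{document}
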